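\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\e}{\varepsilon}
\newcommand{\lin}{{\cal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Landau-Zener tunneling with dephasing\\ at arbitrary sweep rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability $T$ of tunneling through an avoided crossing under a dephasing Lindblad evolution, without assuming that the sweep is slow. The odds $T/(1-T)$ are exactly a superposition of Lorentzians in the dephasing rate, and obey two dual variational principles. This turns the adiabatic formula of Avron, Fraas, Graf and Grech into explicit upper and lower bounds, valid for every gap, dephasing rate and sweep rate. We also obtain asymptotic formulas that are uniform in all three parameters. Finally, we extend the first order formula to infinite dimensions, with no gap in the Hamiltonian and with the optimal condition on the speed of the path.
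\end{abstract}

Dephasing Lindbladians damp the coherences between the eigenstates of a Hamiltonian and leave the populations untouched. When the Hamiltonian is driven and the damping follows its eigenbasis, they describe a continuous measurement of the instantaneous energy \cite{aks,afgg12}. Such a measurement has two opposite effects. It spoils the interference that keeps adiabatic transitions exponentially small. If it is strong, it also suppresses transitions through the Zeno effect \cite{zeno}.

Without dephasing, the tunneling through a linear avoided crossing is known at every sweep rate \cite{lz}. With dephasing, the rigorous formulas we know of are asymptotic. Avron, Fraas, Graf and Grech \cite{afgg} found the term of first order in the sweep rate, and later gave expansions to all orders for a fixed family of generators \cite{afgg12}. The closest result to ours is that of Fraas and H\"anggli \cite{fh}. They showed that the Landau-Zener exponential can be added to the first order term, with an error that vanishes together with the dephasing. As they point out, their estimate is not uniform in the gap.

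There are also adiabatic theorems for small dissipators and for a microscopic bath \cite{joye}, and explicit bounds that control the tunneling from above in terms of two derivatives of the path \cite{bounds}. In the physics literature the model has been treated by approximate and numerical methods \cite{xpv,nbn}.

Here we give results that need no small parameter. They rest on an exact expression for the tunneling as a matrix element of the resolvent of a skew-adjoint operator. Once this is available, we can borrow two tools from the theory of effective diffusivity: the Stieltjes representation of Avellaneda and Majda \cite{am}, and dual variational principles like those of Fannjiang and Papanicolaou \cite{fp}.

We take the model of \cite{afgg}, with $\hbar=1$ \cite{units}. The Hamiltonian
\begin{equation}
H(s)=\frac12\begin{pmatrix}s&g_0\\ g_0&-s\end{pmatrix}
\end{equation}
has spectral projections $P_\pm=\ket{\pm}\bra{\pm}$ and gap $g(s)=(s^2+g_0^2)^{1/2}$, with $g_0>0$. At sweep rate $\e>0$ and dephasing rate $\gamma\ge0$ the state obeys
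\begin{equation}\label{eq:L}
\e\dot\rho=\lin_s(\rho)=-i[H,\rho]-\gamma(P_+\rho P_-+P_-\rho P_+).
\end{equation}
It starts in $P_-$ at $s=-\infty$, and $T$ is the limit of $\tr(\rho P_+)$ as $s\to+\infty$. For $\gamma=0$ the Landau-Zener formula reads $T=e^{-\pi g_0^2/2\e}$. For fixed $g_0,\gamma>0$ the result of \cite{afgg} is $T=T_1+O(\e^2)$, where
\begin{equation}\label{eq:T1}
T_1=\frac{\e}{2g_0^2}\,Q\Bigl(\frac{\gamma}{g_0}\Bigr),\qquad
Q(x)=\frac\pi2\,\frac{x\,(2+\sqrt{1+x^2})}{\sqrt{1+x^2}\,(1+\sqrt{1+x^2})^2}.
\end{equation}

We express our results through the \emph{odds} $R$ and dimensionless parameters:
\begin{equation}
R=\frac{T}{1-T},\qquad \kappa=\frac{\gamma g_0}{\e},\qquad \lambda=\frac{g_0^2}{\e},\qquad \sigma=\kappa+\lambda .
\end{equation}
As we shall see, $T$ depends only on $(\kappa,\lambda)$ and is continuous on the closed quadrant $\kappa,\lambda\ge0$. We prove three statements.

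First, for each $\lambda\ge0$ there is a positive measure $\mu_\lambda$ on $[0,\infty)$, independent of $\kappa$, such that
\begin{equation}\label{eq:exact}
R=\int_0^\infty\frac{\kappa}{\kappa^2+\omega^2}\,d\mu_\lambda(\omega)\qquad\text{for all }\kappa>0 .
\end{equation}
For $\lambda>0$ it has a continuous density near the origin, and
\begin{equation}\label{eq:sum}
\int d\mu_\lambda=\frac\pi4,\quad
\int\omega^2d\mu_\lambda=\frac\pi4\Bigl(2\lambda^2+\frac{\pi^2-6}{48}\Bigr),\quad
\frac{d\mu_\lambda}{d\omega}(0)=\frac{2/\pi}{e^{\pi\lambda/2}-1}.
\end{equation}
The two sum rules also hold for $\lambda=0$.

Second, \emph{for all} $g_0,\gamma,\e>0$,
\begin{equation}\label{eq:bounds}
T_1\Bigl(1+\frac{3\e^2}{g_0^2(g_0^2+\gamma^2)}\Bigr)^{-1}
\;\le\;\frac{T}{1-T}\;\le\;
T_1\Bigl(1+\frac{3\e^2}{\gamma^2(g_0^2+\gamma^2)}\Bigr).
\end{equation}

Third, the single number $\sigma=g_0(g_0+\gamma)/\e$ decides whether the sweep is slow or fast:
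\begin{align}
R&=\frac1{e^{\pi\sigma/2}-1}+T_1\bigl(1+O(\sigma^{-2})\bigr), &&(\sigma\ge1),\label{eq:slow}\\
T&=e^{-\pi\sigma/2}+O\bigl(\kappa\,\sigma^{1/2}\ln(e/\sigma)\bigr), &&(0<\sigma\le1).\label{eq:fast}
\end{align}
The implied constants are universal, that is, independent of $g_0$, $\gamma$ and $\e$.

We comment on these statements before proving them.
\begin{itemize}
\item The bounds (\ref{eq:bounds}) can be used at finite sweep rate. For $\gamma=g_0$ and $\e=g_0^2/10$ they give $R=T_1$ to within $1.5\%$.

\item By Eq.~(\ref{eq:exact}), $\kappa R$ increases with $\kappa$ and $R/\kappa$ decreases. Thus changing $\gamma$ by some factor changes the odds by at most that factor. The sum rules and Jensen's inequality give
\begin{equation}\label{eq:zeno}
\frac\pi4\,\frac{\kappa}{\kappa^2+2\lambda^2+1/12}\le R\le\frac{\pi}{4\kappa}.
\end{equation}
The Zeno asymptotics $\pi\e/4g_0\gamma$ of \cite{afgg} is therefore an upper bound for all values of the parameters.

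\item Eqs.~(\ref{eq:slow}) and (\ref{eq:fast}) both reduce exactly to the Landau-Zener formula at $\gamma=0$. For fixed $g_0$ and bounded $\gamma$, Eq.~(\ref{eq:slow}) gives
\[
T=e^{-\pi g_0^2/2\e}+T_1-T_1^2+O(\gamma\e^3),
\]
where \cite{fh} has the first two terms and an error $O(\gamma\e^2)$ \cite{fhnote}. But Eq.~(\ref{eq:slow}) also covers $g_0^2\ll\e$, provided $\gamma g_0\ge\e$. Writing $\sigma$ rather than $\lambda$ in its exponent serves only to switch off the coherent term in that regime. The order $\sigma^{-2}$ is optimal, since by Eq.~(\ref{eq:sum}) $\kappa^2(1-R/T_1)\to(\pi^2-6)/48$ for $\lambda=0$, $\kappa\to\infty$.

\item Eq.~(\ref{eq:fast}) says that in a fast sweep $1-T\approx\pi g_0(g_0+\gamma)/2\e$. With dephasing, the probability of staying in the ground state is linear in a small gap, rather than quadratic.

\item Let $\e\to0$ at fixed $\gamma$, with the gap closing as $g_0=\kappa\e/\gamma$. Then $\lambda\to0$, and $T$ tends to a function of $\kappa$ that crosses over from $1$ to $0$. Along the whole crossover
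\begin{equation}\label{eq:cross}
\frac{1}{1+\pi\kappa/2}\le T\le\frac1{1+4\kappa/\pi},\qquad(\lambda=0).
\end{equation}
The lower bound is sharp as $\kappa\to0$ and the upper one as $\kappa\to\infty$.

\item We have $T_1\asymp\kappa/\sigma^2$, see Eq.~(\ref{eq:size}). Hence Eq.~(\ref{eq:slow}) gives $T=T_1+O(T_1^2)$ uniformly in $\kappa\ge1$. This is the scale of the error proposed in a note of \cite{afgg}. The uniformity allows one to sum over crossings with a flat distribution of gaps, for which $T_1$ alone diverges. Using $T\le1$ for $g_0<\e/\gamma$, and $Q(x)=\pi/2x+O(x^{-2})$ at large $x$, one finds
\[
\int_0^\infty T\,dg_0=\frac{\pi\e}{4\gamma}\Bigl(\ln\frac{\gamma^2}{\e}+O(1)\Bigr),\qquad(\e\le\gamma^2).
\]
\end{itemize}

Behind Eq.~(\ref{eq:exact}) is an identity that holds for a general driven two-level system. Let $t$ be any clock and let a prime denote $d/dt$. Choose eigenvectors with $\bra{\pm}\partial_t\ket{\pm}=0$ and set
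\[
z=\tr\rho(P_--P_+),\qquad w=2\bra{+}\rho\ket{-},\qquad f=2\bra{+}\partial_t\ket{-}.
\]
Then Eq.~(\ref{eq:L}) becomes
\begin{equation}\label{eq:bloch}
z'=\re(\bar fw),\qquad w'=-fz-aw,\qquad (z,w)(-\infty)=(1,0),
\end{equation}
with $a=\e^{-1}(\gamma+ig)\,ds/dt$, and $z_\infty\equiv z(+\infty)=1-2T$. We write $a=\kappa+i\Omega(t)$ and take $\kappa$ to be constant. This includes time dependent rates $\gamma(s)>0$, since the clock $dt=\gamma\,ds/\e$ makes $\kappa=1$. Finite intervals are included by setting $f=0$ outside them. For the linear crossing we use $t=s/g_0$, so that
\begin{equation}\label{eq:data}
f=h^{-2},\qquad a=\kappa+i\lambda h,\qquad h(t)=\sqrt{1+t^2}.
\end{equation}

The second equation in (\ref{eq:bloch}) is solved by
\begin{equation}\label{eq:w}
w(t)=-\int_{-\infty}^t\exp\Bigl(-\int_{\tau}^ta\Bigr)f(\tau)z(\tau)\,d\tau .
\end{equation}
Inserting this in the first gives a Volterra equation for $z$, with kernel
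\[
e^{-\kappa(t-\tau)}\re\Bigl(\bar f(t)f(\tau)e^{-i\int_\tau^t\Omega}\Bigr).
\]
If $f\in L^1$, its iteration is dominated by the series for $\cosh\|f\|_1$, even for complex $\kappa$ with $\re\kappa\ge0$. So there is a unique bounded solution. It is the limit of the solutions started at finite times. It is analytic in $\re\kappa>0$, and continuous in $\re\kappa\ge0$ and in the parameter $\lambda$ of Eq.~(\ref{eq:data}). For real $\kappa\ge0$ the flow of Eq.~(\ref{eq:bloch}) is a contraction, because $(z^2+|w|^2)'=-2\kappa|w|^2$.

The main step is to measure $z$ from the mean of its initial and final values. The feedback of the populations on the coherence then becomes \emph{antisymmetric}, and all the dissipation is carried by the number $\kappa$. To state this, regard $L^2(\mathbb R;\mathbb C)$ as a real Hilbert space with $\ip uv=\re\int\bar uv$, and define
\begin{equation}\label{eq:A}
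Au=u'+i\Omega u+Vu,\qquad Vu=f\,K\re(\bar fu),
\end{equation}
where $(Kb)(t)=\frac12\int\mathrm{sgn}(t-\tau)\,b(\tau)\,d\tau$. A gauge transformation maps $d/dt+i\Omega$ to $d/dt$. The operator $V$ is antisymmetric, with $\|V\|\le\frac12\|f\|^2$. Hence $A$ is skew-adjoint on the domain $D$ of locally absolutely continuous $u\in L^2$ with $u'+i\Omega u\in L^2$.

\begin{thm}\label{thm:exact}
Let $0\ne f\in L^1\cap L^2$, let $\Omega$ be real and locally integrable, and let $\kappa>0$. Then $T<1$ and
\begin{equation}\label{eq:res}
\frac{T}{1-T}=\frac12\ip f{(\kappa+A)^{-1}f}=\frac\kappa2\ip f{(\kappa^2-A^2)^{-1}f}.
\end{equation}
For all $u,v\in D$ with $u\neq0$,
\begin{equation}\label{eq:var}
\frac{\ip fu^2}{\kappa^2\|u\|^2+\|Au\|^2}\;\le\;\frac2\kappa\,\frac{T}{1-T}\;\le\;\frac{\|f-Av\|^2}{\kappa^2}+\|v\|^2,
\end{equation}
and both bounds are attained.
\end{thm}

To prove this, note that $w\in L^2$ by Eq.~(\ref{eq:w}) and Young's inequality. Then $w\in D$ by Eq.~(\ref{eq:bloch}). Integrating $z'$ from both ends of the line gives
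\[
z=\tfrac12(1+z_\infty)+Kz'=1-T+K\re(\bar fw).
\]
Therefore
\[
(\kappa+A)w=-(1-T)f,\qquad \ip fw=z_\infty-1=-2T ,
\]
and so $2T=(1-T)\ip f{(\kappa+A)^{-1}f}$. This excludes $T=1$ and gives the first equality in Eq.~(\ref{eq:res}). The second holds because $(\kappa+A)^{-1}=(\kappa-A)(\kappa^2-A^2)^{-1}$, and the antisymmetric part has zero expectation in a real Hilbert space.

Next let $u_*=(\kappa^2-A^2)^{-1}f$. Then $2R/\kappa=\ip f{u_*}=\kappa^2\|u_*\|^2+\|Au_*\|^2$, and
\begin{align*}
\ip fu&=\kappa^2\ip{u_*}u+\ip{Au_*}{Au},\\
\ip f{u_*}&=\ip{f-Av}{u_*}-\ip v{Au_*}.
\end{align*}
The Cauchy-Schwarz inequality, applied to each line, gives the two bounds (\ref{eq:var}). Equality holds for $u=u_*$ and $v=-Au_*$. This proves the theorem.

We now specialize to Eq.~(\ref{eq:data}), where $\|f\|^2=\pi/2$ and $\|hf\|^2=\pi$. Eq.~(\ref{eq:exact}) is the spectral theorem applied to Eq.~(\ref{eq:res}), with $2\mu_\lambda$ the spectral measure of $(-A^2)^{1/2}$ in the vector $f$. The two moments in Eq.~(\ref{eq:sum}) are $\frac12\|f\|^2$ and $\frac12\|Af\|^2$. With $t=\tan\alpha$ one has
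\[
Af=f\,\bigl(\tfrac12\alpha-\tfrac34\sin2\alpha\bigr)+i\lambda hf,\qquad
\|Af\|^2=\frac{\pi(\pi^2-6)}{96}+\pi\lambda^2 .
\]
For the density, continue Eq.~(\ref{eq:exact}) analytically to $\re\kappa>0$. If $\lambda>0$, the Landau-Zener formula gives $z_\infty>-1$ at $\kappa=0$. Hence $R=(1-z_\infty)/(1+z_\infty)$ extends continuously to the imaginary axis near the origin. By Stieltjes inversion, $\mu_\lambda$ has the density $(2/\pi)\re R(\kappa=i\omega)$ there. This completes the proof of Eq.~(\ref{eq:sum}).

For $\lambda=0$ the function $u=1/h$ satisfies $Au=0$, because $K(h^{-3})=t/h=-u'/f$. Since $\ip fu=2$ and $\|u\|^2=\pi$, Eq.~(\ref{eq:var}) gives $R\ge2/\pi\kappa$. Together with Eq.~(\ref{eq:zeno}) this proves Eq.~(\ref{eq:cross}).

The adiabatic formula is what remains of Eq.~(\ref{eq:res}) when $A$ is replaced by multiplication by $i\lambda h$. Indeed, Eq.~(\ref{eq:T1}) is the value of the integral \cite{afgg}
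\begin{equation}\label{eq:T1int}
T_1=\frac12\re\int\frac{f^2}{a}\,dt=\frac\kappa2\ip f\varphi,\qquad \varphi=\frac{f}{\kappa^2+\lambda^2h^2},
\end{equation}
which also defines $T_1$ at $\lambda=0$. Since $1\le h^2=1/f$, it follows that
\begin{equation}\label{eq:size}
\frac{3\pi}{16}\,\frac{\kappa}{\kappa^2+\lambda^2}\le T_1\le\frac\pi4\,\frac{\kappa}{\kappa^2+\lambda^2}.
\end{equation}

To prove Eq.~(\ref{eq:bounds}) we use the trial functions $u=\varphi$ and $v=-i\lambda h\varphi$. Put $m=\ip f\varphi=\kappa^2\|\varphi\|^2+\lambda^2\|h\varphi\|^2$. We have
\[
Au=\varphi'+V\varphi+i\lambda h\varphi,\qquad f-Av=\kappa^2\varphi+i\lambda(h\varphi)' ,
\]
so Eq.~(\ref{eq:var}) reads
\begin{equation}\label{eq:trial}
\frac{m^2}{m+\|\varphi'+V\varphi\|^2}\le\frac{2R}\kappa\le m+\frac{\lambda^2}{\kappa^2}\|(h\varphi)'\|^2 .
\end{equation}
Let $y=t^2/h^2$ and $\beta=\lambda^2h^2/|a|^2$, both in $[0,1]$. Then $(\kappa^2+\lambda^2)\varphi=(1-\beta y)f$. Taking logarithmic derivatives of $\varphi$ and $h\varphi$ gives
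\begin{align*}
(\kappa^2+\lambda^2)\,(\varphi')^2&=4y(1-y)(1+\beta)^2(1-\beta y)\,f\varphi\le\tfrac{64}{27}\,f\varphi,\\
(\kappa^2+\lambda^2)\,\bigl((h\varphi)'\bigr)^2&=y(1+2\beta)^2(1-\beta y)\,f\varphi\le\tfrac94\,f\varphi .
\end{align*}
In the first line, for $y\le\frac12$ the coefficient increases with $\beta$, so it is at most $16y(1-y)^2\le\frac{64}{27}$. For $y\ge\frac12$ it is at most $(1+\beta)^2(1-\beta/2)\le2$. In the second line the coefficient is at most $(1+2\beta)^2$, which suffices for $\beta\le\frac14$. It is also at most $(1+2\beta)^2/4\beta$, which suffices for $\beta\ge\frac14$.

The functions $\varphi'$ and $V\varphi=f\int_0^tf\varphi$ have opposite signs. Moreover $\|V\|\le\pi/4$ and $(\kappa^2+\lambda^2)\|\varphi\|^2\le m$. Hence
\[
(\kappa^2+\lambda^2)\|\varphi'+V\varphi\|^2\le\Bigl(\frac{64}{27}+\frac{\pi^2}{16}\Bigr)m<3m .
\]
Eq.~(\ref{eq:trial}) now yields
\begin{equation}\label{eq:bounds2}
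T_1\Bigl(1+\frac3{\kappa^2+\lambda^2}\Bigr)^{-1}\le R\le T_1\Bigl(1+\frac{3\lambda^2}{\kappa^2(\kappa^2+\lambda^2)}\Bigr),
\end{equation}
which is Eq.~(\ref{eq:bounds}).

We turn to Eqs.~(\ref{eq:slow}) and (\ref{eq:fast}). From here until both are proved, $C$ and all implied constants are universal. If $\sigma\ge1$ and $\kappa\ge\lambda$, then Eq.~(\ref{eq:bounds2}) already gives Eq.~(\ref{eq:slow}): in this case $T_1\asymp1/\sigma$, so the exponential term is $O(T_1\sigma^{-2})$. In the remaining cases we compare with $\kappa=0$ by means of the adjoint evolution, an idea we take from \cite{fh}.

We first need the decay of $w$ in the past. An integration by parts in Eq.~(\ref{eq:w}) gives
\[
|w(t)|\le\frac{f(t)}{|a(t)|}+\int_{-\infty}^t|(fz/a)'|\,d\tau .
\]
Here $|a|\ge\sigma/\sqrt2$, $|z|\le1$, $|z'|\le f$ and $|a'/a|\le|h'|/h=|f'|/2f$. Since $f$ increases for $t\le0$, we get
\begin{equation}\label{eq:decay}
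|w(t)|\le Cf(t)/\sigma,\qquad(t\le0).
\end{equation}

Let $(z_j,w_j)$, $j=1,2$, be the solutions for two values $\kappa_j$ and the same $\lambda$. As $f$ and $h$ are real and even, Eq.~(\ref{eq:bloch}) gives
\[
\frac d{dt}\Bigl(z_1(t)z_2(-t)-\re\bigl[w_1(t)w_2(-t)\bigr]\Bigr)=(\kappa_1-\kappa_2)\re\bigl[w_1(t)w_2(-t)\bigr].
\]
The expression in large parentheses tends to $z_1(\infty)$ at $+\infty$ and to $z_2(\infty)$ at $-\infty$. Setting $\kappa_2=\kappa_1$ gives the first of the identities
\begin{equation}\label{eq:der}
\begin{aligned}
z(t)z(-t)&=z_\infty+\re\bigl[w(t)w(-t)\bigr],\\
\partial_\kappa z_\infty&=\re\int w(t)w(-t)\,dt .
\end{aligned}
\end{equation}
The second follows by integrating over $t$ and letting $\kappa_2\to\kappa_1$, with dominated convergence provided by Eq.~(\ref{eq:decay}).

Suppose now that $\lambda\ge\frac12$ and $0\le\kappa\le\lambda$. This covers the rest of the region $\sigma\ge1$. We take three steps of the usual adiabatic iteration, $p=p_0+p_1+p_2$, with
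\[
p_0=-\frac fa,\qquad p_1=-\frac{p_0'}a,\qquad p_2=-\frac{p_1'+fp_0\re p_0}{a}.
\]
Note that $p_0$ is even and $p_1$ is odd. Because $|a|\ge\lambda h$ and the derivatives of $a$ are $O(\lambda)$, the function $p_j$ and its derivatives of any fixed order are $O(\lambda^{-j-1}h^{-3})$. By Eq.~(\ref{eq:bloch}), the remainder $\delta=w-zp$ satisfies $\delta(-\infty)=0$ and
\[
\delta'=-a\delta-fp\re\delta-zr,\qquad
r=p_2'+f(p\re p-p_0\re p_0)=O(\lambda^{-3}h^{-3}).
\]
Since $\re a\ge0$ and $\int f|p|\le C$, Gronwall's lemma gives $|\delta(t)|\le C\lambda^{-3}\int_{-\infty}^th^{-3}$. Thus $w-z(p_0+p_1)$ is $O(\lambda^{-3})$ for all $t$, and $O(\lambda^{-3}h^{-2})$ for $t\le0$. In particular $w=O(\lambda^{-1})$, so $z(t)z(-t)=z_\infty+O(\lambda^{-2})$ by Eq.~(\ref{eq:der}).

In the product $w(t)w(-t)$ the terms $p_0p_1$ cancel by parity, which leaves
\[
w(t)w(-t)=z_\infty\,p_0(t)^2+O(\lambda^{-4}h^{-2}).
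\]
By Eq.~(\ref{eq:T1int}), $\re\int p_0^2=-2\partial_\kappa T_1$. Hence
\begin{equation}\label{eq:dz}
\partial_\kappa z_\infty=-2z_\infty\,\partial_\kappa T_1+O(\lambda^{-4}).
\end{equation}
Furthermore $T=-\frac12\ip fw=O(\lambda^{-1})$. Since $T$ is continuous and everywhere less than $1$ in the region considered, it is bounded away from $1$ there, and $R=O(\lambda^{-1})$. In terms of $R$, and using $\partial_\kappa T_1=O(\lambda^{-2})$, Eq.~(\ref{eq:dz}) becomes
\[
\partial_\kappa R=(1-R^2)\,\partial_\kappa T_1+O(\lambda^{-4})=\partial_\kappa T_1+O(\lambda^{-4}).
\]
We integrate from $\kappa=0$, where the Landau-Zener formula applies:
\[
R=\frac1{e^{\pi\lambda/2}-1}+T_1+O(\kappa\lambda^{-4}).
\]
Replacing $\lambda$ by $\sigma$ in the exponent costs another $O(\kappa\lambda^{-4})$. As $\kappa\lambda^{-4}\asymp T_1\sigma^{-2}$ by Eq.~(\ref{eq:size}), this proves Eq.~(\ref{eq:slow}).

For $0<\sigma\le1$ we compare $n=(z,w)$ with a state that does not move in the laboratory frame. Let $\theta(t)=\int_{-\infty}^tf$, so that $\sin\theta=1/h$ and $\theta(t)\le1/|t|$ for $t<0$. The vector $n_0=(\cos\theta,-\sin\theta)$ solves Eq.~(\ref{eq:bloch}) with $a=0$. Both $n$ and $n_0$ lie within $\theta(t)$ of $(1,0)$, since the flow is a contraction and $(1,0)$ solves the equation up to a source of size $f$. Likewise $n-n_0$ solves the equation with the source $(0,a/h)$, whose size is at most $\sigma$. With $\ell=\sigma^{-1/2}$ it follows that
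\[
|n-n_0|\le\frac2\ell+2\sigma\ell=4\sigma^{1/2},\qquad(|t|\le\ell).
\]
So $w=-1/h+O(\sigma^{1/2})$ on $[-\ell,\ell]$. This interval contributes $\pi+O(\sigma^{1/2}\ln(e/\sigma))$ to the integral in Eq.~(\ref{eq:der}).

For $t\ge\ell$ we have $|w(t)|\le|w(\ell)|+\int_\ell^\infty f\le6\sigma^{1/2}$. We also have $|w(-t)|\le\min(1/t,\,C/\sigma t^2)$, by $|w|\le\theta$ and Eq.~(\ref{eq:decay}). Splitting the integral at $t=1/\sigma$ shows that $|t|\ge\ell$ contributes $O(\sigma^{1/2}\ln(e/\sigma))$. Therefore
\[
\partial_\kappa T=-\frac\pi2+O\bigl(\sigma^{1/2}\ln(e/\sigma)\bigr).
\]
The same is true of $\partial_\kappa e^{-\pi\sigma/2}$, and the two functions agree at $\kappa=0$. Integration over $\kappa$ proves Eq.~(\ref{eq:fast}).

A version of the Zeno bound (\ref{eq:zeno}) survives for any number of levels, and it leads to a general form of the first order formula. In \cite{afgg,afgg12} that formula is proved for smooth paths and isolated eigenvalues. Neither assumption is needed.

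Consider the self-adjoint Hilbert-Schmidt operators on a separable Hilbert space, with $\ip XY=\tr XY$. Let $P(s)$, $s_0\le s\le s_1$, be an absolutely continuous path of orthogonal projections of rank one. Let
\[
\Pi_sX=PX(1-P)+(1-P)XP
\]
project on the coherences with $P$. Let $\lin_s$ be a measurable, uniformly bounded family of generators such that, for all $X$,
\begin{equation}\label{eq:hyp}
\lin_s^*P=0,\qquad[\lin_s,\Pi_s]=0,\qquad-\ip X{\lin_sX}\ge\gamma(s)\|\Pi_sX\|^2,
\end{equation}
with $\gamma$ measurable and $\gamma(s)\ge\gamma_0>0$. These conditions describe a dephasing Lindbladian that damps the coherences with $P$ at a rate of at least $\gamma$. An example is $\lin=-i[H,\cdot\,]-\gamma\Pi$, for any bounded $H$ that commutes with $P$. The eigenvalue of $H$ may be embedded in continuous spectrum.

\begin{thm}\label{thm:gen}
Assume Eq.~(\ref{eq:hyp}). Let $\e\dot\rho=\lin_s\rho$ with $\rho(s_0)=P(s_0)$, and let $T=1-\tr(P\rho)(s_1)$. For every $\e>0$,
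\begin{equation}\label{eq:S}
T\le\frac{2S}{1+S},\qquad S=\frac\e2\int_{s_0}^{s_1}\frac{\tr\dot P^2}{\gamma(s)}\,ds,
\end{equation}
whenever $S$ is finite. Moreover, with the inverse taken on the range of $\Pi_s$,
\begin{equation}\label{eq:lim}
\lim_{\e\to0}\frac T\e=\int_{s_0}^{s_1}\ip{\dot P}{(-\lin_s)^{-1}\dot P}\,ds .
\end{equation}
The limit is finite if and only if $\int\tr\dot P^2\,ds<\infty$.
\end{thm}

For two levels the integrand in Eq.~(\ref{eq:lim}) is $2\gamma\tr(P_+\dot P_-^2P_+)/(g^2+\gamma^2)$, as in \cite{afgg}. For $\lin=-\gamma\Pi$ the limit equals $2S/\e$, so the factor $2$ in Eq.~(\ref{eq:S}) cannot be lowered.

The proof compares the loss of fidelity with the loss of purity. Since $\dot P=\Pi\dot P$ and $\lin_s^*P=0$,
\begin{equation}\label{eq:fid}
1-\ip P\rho(s)=-\int_{s_0}^s\ip{\dot P}{\Pi\rho}\,ds' .
\end{equation}
By Eq.~(\ref{eq:hyp}) the norm $\|\rho\|$ does not increase, and
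\begin{equation}\label{eq:pur}
\frac2\e\int_{s_0}^{s_1}\gamma\|\Pi\rho\|^2ds\le1-\|\rho(s_1)\|^2\le1-(1-T)^2 .
\end{equation}
The Cauchy-Schwarz inequality in Eq.~(\ref{eq:fid}) now gives $T^2\le S(2T-T^2)$, which is Eq.~(\ref{eq:S}).

Next suppose that $T/\e$ is bounded along a sequence $\e\to0$. By Eq.~(\ref{eq:pur}), $\xi=\Pi\rho/\e$ is bounded in $L^2(ds)$. Along a subsequence it therefore has a weak limit $\xi_0=\Pi\xi_0$. As $\Pi\rho$ is bounded and tends to zero in $L^2$, while $\dot P\in L^1$, Eq.~(\ref{eq:fid}) tends to zero uniformly in $s$. So does $\|\rho-P\|^2\le2(1-\ip P\rho)$. For any smooth operator valued $Y(s)$ vanishing at the endpoints,
\[
\int\ip Y{\lin_s\xi}=\int\ip{\Pi Y}{\dot\rho}=-\int\ip{(\Pi Y)^{\textstyle\cdot}}{\rho}
\;\longrightarrow\;-\int\ip{(\Pi Y)^{\textstyle\cdot}}{P}=\int\ip Y{\dot P}.
\]
Hence $\lin_s\xi_0=\dot P$ almost everywhere. In particular $\dot P\in L^2$, and $T/\e=-\int\ip{\dot P}{\xi}$ converges along the subsequence to the right side of Eq.~(\ref{eq:lim}).

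If $\dot P\in L^2$, then $T/\e$ is bounded by Eq.~(\ref{eq:S}). The argument then applies to every sequence and proves Eq.~(\ref{eq:lim}). If $\dot P\notin L^2$, it shows that $T/\e\to\infty$. The integral is then infinite too, since its integrand is at least $\gamma_0\|\dot P\|^2/\|\lin_s\|^2$. This proves the theorem.

To summarize, the adiabatic tunneling formula becomes exact when the probability is replaced by the odds and the gap by the operator $A$. The Landau-Zener exponential, the first order term and the Zeno effect are then features of one positive measure. This gives explicit bounds at any sweep rate, and asymptotic formulas in the two limits $\sigma\to\infty$ and $\sigma\to0$, whatever the ratio of dephasing rate to gap. We have not found $\mu_\lambda$ in closed form. For $\sigma$ of order one, the tunneling is determined by Eq.~(\ref{eq:res}) and enclosed by Eq.~(\ref{eq:var}).

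\begin{thebibliography}{99}
\bibitem{fhnote} In \cite{fh} the dephasing rate is measured in units of the instantaneous gap and may depend on time. A constant rate corresponds to $\gamma_s=\gamma/g(s)$ in their notation. Eqs.~(\ref{eq:exact})--(\ref{eq:fast}) concern constant rates, while Theorems~\ref{thm:exact} and \ref{thm:gen} cover time dependent ones.
\end{thebibliography}

\end{document}
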